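# Type III dynamics in the complex quadratic family and on the interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a general obstruction to the existence of σ-finite absolutely continuous invariant measures for non-invertible maps. We use it to show that, for a generic parameter $c$ in the boundary of the Mandelbrot set, every conformal measure of $z^2+c$ is conservative and ergodic and admits no such invariant measure. The same phenomenon occurs on Julia sets of every dimension between 1 and 2. It also occurs for Lebesgue measure, under a $C^\infty$ unimodal map with negative Schwarzian derivative.

## 1. Introduction

Relative frequencies of visits in a conservative ergodic system are described by a σ-finite absolutely continuous invariant measure, provided that there is one. A system with no non-zero measure of this kind is said to be of *type III*. The first example is due to Ornstein [O]. In dimension one, type III occurs for smooth circle diffeomorphisms [Ka] and for multicritical circle maps [FG], which are invertible. It also occurs for $C^1$ expanding maps ([BH], [AB]), which have no distortion control.

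For non-invertible maps obeying a Koebe principle, the known results point the other way. Martens [Ma] proved that a conservative ergodic map has a σ-finite invariant measure whenever the push-forwards of the reference measure have locally bounded distortion. This has become a standard way to pass from conformal to invariant measures when the critical orbits are not dense (see [KU], and compare [Do]). For dense critical orbits he conjectured that existence can fail, already for quadratic maps of the interval. Al-Khal, Bruin and Jakobson [ABJ] found quadratic maps whose invariant measure is infinite on every interval, but that measure is still σ-finite.

We show that the failure predicted by Martens is generic on the bifurcation locus of the complex quadratic family. Let $f_c(z)=z^2+c$, let $J_c$ be its Julia set, and let $M$ be the Mandelbrot set. A probability measure $m$ is *$t$-conformal* for a map $f$ if
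$$m(f(A))=\int_A|f'|^t\,dm$$
for every Borel set $A$ on which $f$ is injective. Sullivan [Su] introduced these measures on Julia sets as the substitute for Lebesgue measure. A point $z\in J_c$ is *radial* if there are $\varrho>0$ and infinitely many $n$ such that $f_c^n$ maps a neighbourhood of $z$ univalently onto the disc of radius $\varrho$ about $f_c^n(z)$.

**Theorem A.** *For all $c$ in a residual subset of $\partial M$, the set $J_c$ carries exactly one $t$-conformal measure for each $t\ge2$, and none for $t<2$. Each of these measures is non-atomic, conservative, ergodic and of type III, and gives measure zero to the radial points.*

The phenomenon is due neither to the full dimension of these Julia sets nor to the lack of radial points.

**Theorem B.** *For every $t\in(1,2)$ there is $c\in\partial M$ such that $\dim_HJ_c=t$ and $J_c$ carries a unique $t$-conformal measure, which is non-atomic, conservative, ergodic and of type III. For a dense set of $c\in\partial M$ the same holds with some $t<2$, and in addition almost every point is radial.*

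The absence of exponents $t<2$ in Theorem A follows from Shishikura's theorem [Sh]. Ergodicity and uniqueness were proved by Prado [Pr] for a large class of quadratic polynomials. Conservativity was studied by Avila and Lyubich [AL] for Feigenbaum maps, where it forces $t<2$, and atoms at the critical point by Rivera-Letelier and Shen [RS]. We know of no earlier polynomial with a conservative conformal measure of type III.

The same obstruction applies to Lebesgue measure.

**Theorem C.** *There is a $C^\infty$ unimodal map of a compact interval, with negative Schwarzian derivative outside its critical point, which is conservative, ergodic and of type III for Lebesgue measure.*

So the hypothesis on the critical orbits in [Ma, Theorem B] cannot be removed. The critical point in Theorem C is flat; for flat non-recurrent critical points a σ-finite measure does exist [Z]. Martens' conjecture in its literal form, for Lebesgue measure and a real quadratic polynomial, is not decided here. Theorems A and B keep the polynomial and pass to the complex plane, while Theorem C keeps Lebesgue measure and changes the critical point.

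Section 2 describes the obstruction. A neighbourhood of the critical point sends many small portions of its mass back to itself, each along a prescribed route. If the routes are suitably distributed, an invariant density must be much larger on a definite fraction of the space than at nearby points. This cannot happen at arbitrarily small scales.

In section 3 we create one route by perturbing a Misiurewicz polynomial. The rescaling used there is the classical one that produces small copies of $M$ ([DH], [EE], [Mc2]). The main point is a product formula for the Poincaré series, which gives the exact cost of the perturbation. Theorems A and B are proved in section 4, and Theorem C in section 5. Our method leaves open the following.

**Question.** Is there a rational map which is conservative and of type III for area on the sphere?

We write $\mathbb D(z,r)$ for an open disc and $|I|$ for the length of an interval. Distances between probability measures are Prokhorov distances.

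## 2. An obstruction to σ-finite invariant measures

In this section $X$ is a compact subset of $\mathbb C$ or $\mathbb R$. The map $f:X\to X$ is the restriction of a quadratic polynomial or of a smooth unimodal map, with critical point $0$, and $m$ is a $t$-conformal measure on $X$. Normalized Lebesgue measure on an interval is the case $t=1$. For Borel functions $\rho:X\to[0,\infty]$ put
$$L\rho(x)=\sum_{y\in X\setminus\{0\},\ f(y)=x}\rho(y)\,|f'(y)|^{-t}.$$
Call $\rho$ *excessive* if $L\rho\le\rho$ everywhere.

A *preimage* of $z$ is a pair $(y,n)$ with $y\in X$, $f^n(y)=z$ and $(f^n)'(y)\neq0$. Two preimages $(y,n)$ and $(y',n')$ with $n\ge n'$ are *independent* if $f^{n-n'}(y)\ne y'$. For an excessive function and a finite family of pairwise independent preimages of $z$,
$$\rho(z)\ge\sum\rho(y)\,|(f^n)'(y)|^{-t}.\tag{2.1}$$
This follows by induction on the largest $n$, grouping the terms according to $f^{n-1}(y)$.

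A *branch* on a Borel set $B$ is a continuous map $g:B\to X$, together with an integer $n(g)$, such that $(g(z),n(g))$ is a preimage of $z$ for all $z\in B$. Its Jacobian for $m$ is $Jg=|(f^{n(g)})'\circ g|^{-t}$.

Let $F$ be a finite rooted tree with weights $\omega:F\to(0,\infty)$. Write $x\succeq w$ if $w$ lies on the path from $x$ to the root, ends included. Define
$$p(x)=\frac{\omega(x)}{\omega(F)},\qquad r(w)=\frac{p\{x:x\succeq w\}}{p(w)},\qquad q(x)=\frac{p(x)}2\Big(1+\sum_{w\preceq x}\frac1{r(w)}\Big).$$
Both $p$ and $q$ are probability vectors. A *load of size $s$* on $F$ is a finite family $(x_i,\varepsilon_i)_{i\in I}$, with $x_i\in F$ and $\varepsilon_i>0$, such that
$$\sum_{i:\,x_i=x}\varepsilon_i=s\,q(x)\quad\text{for all }x\in F.$$

**Lemma 2.1.** *Fix a load of size $s$. Let $S\subset F$ and $E\subset F\times I$ satisfy $p(S)\ge\gamma>0$ and $\sum_{(x,i)\in E}p(x)\varepsilon_i\le\gamma^2s/32$. Then there are $w\in S$ and a set $A\subset S$ of pairwise incomparable vertices such that*
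$$\sum_{x\in A,\ x_i\succeq w,\ (x,i)\notin E}p(x)\,\varepsilon_i\ \ge\ \frac{\gamma s}{16}\,p(w).$$

*Proof.* Choose $r_0$ so that $S^-=S\cap\{r\le r_0\}$ and $S^+=S\cap\{r\ge r_0\}$ both have mass at least $\gamma/2$. Let $S'$ be the set of $x\in S^-$ with $\sum_{i:(x,i)\in E}\varepsilon_i\le\gamma s/8$. By Markov's inequality $p(S')\ge\gamma/4$. Let $A$ be the set of minimal elements of $S'$. Then
$$\gamma/4\le\sum_{x\in A}p(x)r(x)\le r_0\,p(A).\tag{2.2}$$
Put $\alpha_i=p\{x\in A:(x,i)\notin E\}/p(A)$. By the definition of $S'$ we have $\sum_i(1-\alpha_i)\varepsilon_i\le\gamma s/8$.

Define
$$\pi(w,i)=\frac{p(x_i)\,\varepsilon_i}{r(w)\,s\,q(x_i)}\quad\text{if }x_i\succeq w,$$
and $\pi(w,i)=0$ otherwise. The definitions give
$$\sum_i\pi(w,i)=p(w),\qquad\sum_w\pi(w,i)\le\frac{2\varepsilon_i}s,\qquad\pi(w,i)\le\frac{2\varepsilon_i}{s\,r(w)}.$$
By the second relation, $\sum_{w,i}\pi(w,i)(1-\alpha_i)\le\gamma/4\le p(S^+)/2$. By the first, some $w\in S^+$ therefore has $\sum_i\pi(w,i)\alpha_i\ge p(w)/2$. By the third, $\sum_{x_i\succeq w}\alpha_i\varepsilon_i\ge s\,r_0\,p(w)/4$. Multiply by $p(A)$ and use (2.2). ∎

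Let $C,s\ge1$ and $\eta>0$. A *$(C,s,\eta)$-relay* for $m$ consists of a weighted tree $F$, a load of size $s$ on it, Borel sets $B\subset U\subset X$, branches $g_x$ on $U$ for $x\in F$, and branches $h_i$ on $B$ for $i\in I$, subject to five conditions.

- **r1.** The branch of the root is the identity, with $n=0$. If $x'$ is the parent of $x$, then $f\circ g_x=g_{x'}$ and $n(g_x)=n(g_{x'})+1$. The sets $g_x(U)$ are pairwise disjoint and have diameter at most $\eta$. Moreover $\omega(x)/C\le Jg_x\le C\omega(x)$.
- **r2.** The sets $B$ and $h_i(B)$ are pairwise disjoint subsets of $U$, and $Jh_i\ge\varepsilon_i$.
- **r3.** For $z\in B$ the preimages $h_i(z)$ are pairwise independent. Each $h_i$ ends with $g_{x_i}$, that is, $n(h_i)\ge n(g_{x_i})$ and $f^{n(h_i)-n(g_{x_i})}\circ h_i=g_{x_i}$ on $B$.
- **r4.** $m(B)\,\omega(F)\ge e^{-Cs}$.
- **r5.** For every compact $Y\subset X$ we have $p\{x:\operatorname{dist}(g_x(U),Y)\le\eta\}\ge m(Y)/C-\eta$.

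**Theorem 2.2.** *Suppose there is $C$ such that $m$ has a $(C,s,1/k)$-relay for all integers $s,k\ge2$. Then every excessive function takes only the values $0$ and $\infty$, almost everywhere.*

*Proof.* Suppose not. By Luzin's theorem there is a compact set $Y$ with $m(Y)>0$ on which an excessive function $\rho$ is continuous and satisfies $0<a\le\rho\le b<\infty$. Put $\gamma=m(Y)/(3C)$ and fix an integer $s>64C^2b/(a\gamma)$. Let $\tau=\gamma^2e^{-Cs}/(32C)$.

By Luzin's theorem again, $\rho$ is continuous on a compact set $Y'\supset Y$ with $m(Y')>1-\tau$. Choose $\eta=1/k\le\gamma$ so small that $a/2\le\rho\le2b$ at all points of $Y'$ within distance $2\eta$ of $Y$. Take a $(C,s,\eta)$-relay.

For $z\in B$ let
$$D_z=\{x:g_x(z)\notin Y'\},\qquad E_z=\{(x,i):g_xh_i(z)\notin Y'\}.$$
The sets $g_x(B)$ and $g_xh_i(B)$ are pairwise disjoint, so r1 and r2 give
$$\int_B\Big(p(D_z)+\sum_{E_z}p(x)\varepsilon_i\Big)\,dm(z)\le\frac{C\tau}{\omega(F)}.$$
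By r4 there is $z\in B$ at which the integrand is at most $\gamma^2/32$. Let $S$ be the set of $x\notin D_z$ with $\operatorname{dist}(g_x(U),Y)\le\eta$. By r5, $p(S)\ge\gamma$. Take $w$ and $A$ from Lemma 2.1, with $E=E_z$.

Apply (2.1) first at $g_w(z)$, using r3, and then at each $h_i(z)$, using that the vertices of $A$ are incomparable:
$$\rho(g_wz)\,Jg_w(z)\ \ge\sum_{x_i\succeq w}\rho(h_iz)\,Jh_i(z)\ \ge\sum_{x_i\succeq w}\ \sum_{x\in A}\rho(g_xh_iz)\,Jg_x(h_iz)\,Jh_i(z).$$
The left side is at most $2bC\omega(w)$. On the right, $\rho(g_xh_iz)\ge a/2$ whenever $(x,i)\notin E_z$. Hence
$$2bC\,\omega(w)\ge\frac a{2C}\cdot\frac{\gamma s}{16}\,\omega(w),$$
contradicting the choice of $s$. ∎

**Corollary 2.3.** *Under the same hypothesis, $\Xi=\sum_{n\ge0}L^n1$ is infinite almost everywhere. If moreover $m(\{0\})=0$, then $m$ is conservative and of type III.*

*Proof.* The function $\Xi$ is excessive and at least $1$, which gives the first claim. Now let $m(\{0\})=0$. If the sets $f^{-n}(W)$ are pairwise disjoint, then $\int_W\Xi\,dm=\sum_nm(f^{-n}W)\le1$, so $m(W)=0$. Thus $m$ is conservative.

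The density $\rho$ of a σ-finite absolutely continuous invariant measure is finite and satisfies $L\rho=\rho$ outside a null set. The grand orbit of that set is null. Setting $\rho=0$ on this grand orbit makes $\rho$ excessive, so $\rho=0$ almost everywhere. ∎

## 3. Perturbations of Misiurewicz polynomials

We allow conformal measures of $f_c$ to live on the filled Julia set $K_c$. Put $\delta(c)=\dim_HJ_c$. When $0$ is not periodic, let $T_c$ be the set of points $x$ with $f_c^{n}(x)=0$ for some $n=n(x)\ge0$. This is a binary tree rooted at $0$. Put
$$\omega_{c,t}(x)=|(f_c^{n(x)})'(x)|^{-t},\qquad Z_t(c)=\sum_{x\in T_c}\omega_{c,t}(x).$$
Each $x\in T_{c_0}$ is a simple zero of $f_{c_0}^{n(x)}$, so it has a holomorphic continuation $x(c)$.

A parameter is *Misiurewicz* if $0$ is strictly preperiodic. The *hyperbolic dimension* is the supremum of the dimensions of the hyperbolic subsets of $J_c$. We use the following known facts.

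1. Misiurewicz parameters form a dense subset of $\partial M$. For such a parameter $c_0$ we have $K_{c_0}=J_{c_0}$, and some $f_{c_0}^l(c_0)$ is a repelling periodic point. If $z_*(c)$ is its continuation, then $f_c^l(c)-z_*(c)$ has a simple zero at $c_0$ ([DH], [T]).
2. For Misiurewicz $c$, the number $\delta(c)$ lies in $[1,2)$ and equals the hyperbolic dimension. There is exactly one $\delta(c)$-conformal measure. It is non-atomic, has support $J_c$, and is equivalent to an ergodic invariant probability measure. For $t>\delta(c)$, every $t$-conformal measure is carried by $T_c$ ([DU], [Mc1]).
3. Hyperbolic sets persist under holomorphic perturbation, with continuous dimension. So the hyperbolic dimension is lower semicontinuous in $c$. It is a lower bound for the exponent of any conformal measure on $J_c$, and it equals $2$ on a residual subset of $\partial M$ ([Sh], [Mc1]).
4. For $D\notin M$, the set $J_D$ is hyperbolic and carries a conformal measure only for the exponent $\delta(D)$. The function $\delta$ is continuous on $\mathbb C\setminus M$ ([Su], [R]). It tends to $0$ at infinity, so by fact 3 it takes every value in $(0,2)$.

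**Lemma 3.1.** *Let $c_j\to c$ in $M$ and $t_j\to t>0$, and let $m_j$ be $t_j$-conformal for $f_{c_j}$. Then every weak limit of $m_j$ is $t$-conformal for $f_c$. If $c$ is Misiurewicz and $t>\delta(c)$, then $Z_t(c)<\infty$ and the only $t$-conformal measure is*
$$m_{c,t}=\frac1{Z_t(c)}\sum_{x\in T_c}\omega_{c,t}(x)\,\mathrm{Dirac}_x.$$

*Proof.* The set $K_c$ is upper semicontinuous in $c$. Conformality is equivalent to the identity
$$\int\big(\psi(\sqrt{x-c})+\psi(-\sqrt{x-c})\big)\,dm(x)=\int\psi\,|f_c'|^t\,dm\tag{3.1}$$
for all continuous $\psi$ of compact support, and this passes to the limit.

Let $c$ be Misiurewicz. A small disc about $0$ misses the postcritical set. Apply Koebe's theorem and the $\delta(c)$-conformal measure to its pull-backs of order $n$, which are disjoint. This shows that $\sum_{n(x)=n}\omega_{c,\delta(c)}(x)$ is bounded in $n$. Since $f_c$ is subhyperbolic, the derivatives involved grow exponentially in $n$. So $Z_t(c)<\infty$, and fact 2 gives uniqueness. ∎

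**Proposition 3.2.** *Let $c_0$ be Misiurewicz, $w\in T_{c_0}$ and $D\notin M$. Put $\delta_0=\max(\delta(c_0),\delta(D))$. There are Misiurewicz parameters $c_j\to c_0$ and points $y_j\in T_{c_j}$ such that:*

1. *$y_j\to0$, $n(y_j)\to\infty$, the orbit of $y_j$ passes through $w(c_j)$, and $|(f_{c_j}^{n(y_j)})'(y_j)|\to2|D|^{1/2}$;*
2. *$\delta(D)\le\liminf\delta(c_j)\le\limsup\delta(c_j)\le\delta_0$;*
3. *$Z_t(c_j)\to Z_t(c_0)Z_t(D)<\infty$, locally uniformly in $t>\delta_0$.*

*Proof.*

**Step 1: the return map.** Let $l$ and $z_*(c)$ be as in fact 1. Let $r$ be the period of $z_*(c)$, let $\lambda(c)$ be its multiplier, and put $\lambda=\lambda(c_0)$. Let $\Phi_c$ be the entire function with
$$\Phi_c(0)=z_*(c),\qquad\Phi_c'(0)=1,\qquad f_c^r(\Phi_c(\xi))=\Phi_c(\lambda(c)\xi).$$
Since $f_{c_0}$ has no finite exceptional point, $\Phi_{c_0}$ is onto. Choose $\gamma_0$ with $\Phi_{c_0}(\gamma_0)=w$, and put $\Psi=f_{c_0}^{n(w)}\circ\Phi_{c_0}$. Then $\Psi(\gamma_0)=0$. Also $\Psi'(\gamma_0)\ne0$, because the critical values of $\Psi$ are postcritical.

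Near $(c_0,0)$ define $\chi(c,x)=\Phi_c^{-1}(f_c^l(c+x))$, using the local inverse at $z_*(c)$. Its partial derivatives $A_1,A_2$ at $(c_0,0)$ are non-zero, the first by fact 1. Put $N=1+l+rn+n(w)$ and $c=c_0+\gamma\lambda^{-n}/A_1$. Then
$$f_c^{N-n(w)}(z)=\Phi_c\big(\lambda(c)^n\chi(c,z^2)\big).$$
Hence $f_c^N(z)=H_n(\gamma,\lambda^nz^2)$, where $H_n(\gamma,\xi)\to\Psi(\gamma+A_2\xi)$ locally uniformly as $n\to\infty$.

Let $\Lambda=A_2\Psi'(\gamma_0)\lambda^n$, and let $\Omega\subset\mathbb C\setminus M$ be a closed disc centred at $D$. For large $n$ and $\Delta\in\Omega$, the equation $\Lambda H_n(\gamma,0)=\Delta$ has a unique solution $\gamma$ near $\gamma_0$. It depends holomorphically on $\Delta$ and tends uniformly to $\gamma_0$. For the corresponding parameter $c=c(n,\Delta)$ write
$$G(\zeta)=\Lambda f_c^N(\zeta/\Lambda)=\Delta+\Lambda Q(\zeta^2/\Lambda).$$
Here $Q(0)=0$, and $Q(x)$ converges to $\Psi(\gamma_0+x/\Psi'(\gamma_0))=x+O(x^2)$. In particular $G\to f_\Delta$ locally uniformly.

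Fix $b\in(0,1)$ such that $|Q'-1|\le1/10$ on $|x|\le b$ for large $n$. On the disc $|\zeta|^2\le b|\Lambda|$, the map $G$ then identifies only the pairs $\pm\zeta$, and
$$|G(\zeta)-\Delta-\zeta^2|\le0.1|\zeta|^2,\qquad1.8|\zeta|\le|G'(\zeta)|\le2.2|\zeta|.\tag{3.2}$$
Fix $R\ge10$ with $R^2\ge10\max_\Omega|\Delta|$, and $i_0$ with $|f_\Delta^{i_0}(0)|>R$ on $\Omega$. For $R^2\le|\zeta|^2\le b|\Lambda|$ we get
$$|G(\zeta)/\zeta^2-1|\le1/5,\qquad1\le|\zeta G'(\zeta)/G(\zeta)|\le3.\tag{3.3}$$

**Step 2: the parameters.** Since $0\in J_{c_0}$, there is a repelling periodic point $a$ of $f_{c_0}$ with $0<|a|<b/5$. Let $a(c)$ be its continuation. We shall solve $G^j(0)=\Lambda a(c)$.

Let $E(x)=Q(x)/x$ for $|x|\le b$, and $E(x)=E(bx/|x|)$ for $|x|>b$. The continuous map $\tilde G(\zeta)=\Delta+\zeta^2E(\zeta^2/\Lambda)$ equals $G$ on $|\zeta|^2\le b|\Lambda|$. It satisfies the first inequality of (3.3) for all $|\zeta|\ge R$. Put $\zeta_i=\tilde G^i(0)$. Choose branches of $\log\zeta_{i_0}$ on $\Omega$ that converge as $n\to\infty$, and define $\log\zeta_j$ by
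$$2^{-j}\log\zeta_j=2^{-i_0}\log\zeta_{i_0}+\sum_{i=i_0}^{j-1}2^{-i-1}\operatorname{Log}\big(\tilde G(\zeta_i)/\zeta_i^2\big).$$
As $j,n\to\infty$, this converges uniformly on $\Omega$ to a holomorphic function $\varphi$. Its real part is $\lim2^{-j}\log|f_\Delta^j(0)|$, which is half the Green function of $M$. So $\varphi$ is non-constant and $\operatorname{Re}\varphi>0$.

Choose $n=n_j$ and a value of $\log\Lambda$ so that $2^{-j}\log\Lambda\to\varphi(D)$. In particular
$$2^j\asymp\log|\Lambda|.\tag{3.4}$$
The continuous functions $2^{-j}\big(\log\zeta_j-\log\Lambda-\log a(c(n_j,\Delta))\big)$ converge uniformly to $\varphi-\varphi(D)$. Their winding numbers along small circles about $D$ show that they have zeros $\Delta_j\to D$.

Put $c_j=c(n_j,\Delta_j)$. From now on $G,\Lambda,N,\zeta_i$ refer to this parameter. We have $\zeta_j=\Lambda a(c_j)$. Since $|\zeta_{i+1}|\ge0.8|\zeta_i|^2$ for $i\ge i_0$, it follows that $|\zeta_i|^2\le b|\Lambda|/4$ for all $i<j$. So these points form a true orbit of $G$. Thus $f_{c_j}^{jN}(0)=a(c_j)$, and $c_j$ is Misiurewicz.

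The map $G$ has a zero $\Lambda y_j$ tending to $\sqrt{-D}$. The point $f_{c_j}^{N-n(w)}(y_j)$ is a zero of $f_{c_j}^{n(w)}$ and tends to $w$, so it equals $w(c_j)$. This proves 1). The first inequality in 2) holds because the hyperbolic set $J_D$ persists for $G$.

**Step 3: no mass at other scales.** Let $m_j$ be $t_j$-conformal for $f_{c_j}$, where $t_j\to t>\delta_0$; we allow $j$ to run along a subsequence. We may assume $t_j\ge1$. Let $\nu_j$ be the image of $m_j$ under $z\mapsto\Lambda z$. Implied constants below do not depend on $j$.

We use two remarks. First, if an iterate is at most $k$-to-one on a set $A$ and its derivative there has modulus at least $\Theta$, then $m_j(A)$ is at most $k\Theta^{-t_j}$ times the measure of the image.

Second, let $v(c)$ be the continuation of a point that lands on a repelling cycle of $f_{c_0}$ without passing through $0$. Iterating a small disc about $v(c_j)$ until it has a definite size gives
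$$m_j(\mathbb D(v(c_j),\varrho))=O(\varrho^{t_j}).\tag{3.5}$$

Apply (3.5) with $v(c_0)=c_0$, noting that $|c_j-v(c_j)|=O(1/|\Lambda|)$. If $\varrho^2\ge b/|\Lambda|$, the annulus $\varrho<|z|\le2\varrho$ is mapped into a disc of radius $O(\varrho^2)$ about $v(c_j)$. So its measure is $O(\varrho^{t_j})$. By (3.2), the set $R'/|\Lambda|\le|z|\le(b/|\Lambda|)^{1/2}$ has measure at most $2/R'$ when $R'\ge1$. Therefore
$$m_j\{R'/|\Lambda|\le|z|\le\varrho\}\le2/R'+O(\varrho)\qquad(R'\ge1\ge\varrho).\tag{3.6}$$

Next choose $\sigma_0>0$ so that $f_D^{i_0-1}$ is univalent on $\mathbb D(D,2\sigma_0)$ and maps it into $\{|\zeta|>R\}$. We claim that
$$\nu_j(\mathbb D(\Delta_j,\sigma))=O(\sigma^{t_j})\qquad(\sigma\le\sigma_0).\tag{3.7}$$

For $\zeta\in\mathbb D(\Delta_j,\sigma_0)$, let $i$ be the first time at which $|G^i(\zeta)|\ge|\Lambda|^{1/4}$. By (3.3), $2^i=O(\log|\Lambda|)$ and $|(G^i)'(\zeta)|\ge\mathrm{const}\cdot|\Lambda|^{1/4}$. On the set of points with a given $i$, the map $G^i$ is at most $2^i$-to-one. So the whole disc has measure $O(|\Lambda|^{-t_j/4}\log|\Lambda|)$. This proves (3.7) for $\sigma\ge|\Lambda|^{-1/5}$.

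By (3.4), $3^j|\Lambda|^{-1/5}\to0$. So by (3.3), for $i_0\le i\le j$ the image of $\mathbb D(\Delta_j,2|\Lambda|^{-1/5})$ under $G^{i-1}$ lies in a disc of radius $o(|\zeta_i|)$ about $\zeta_i$, uniformly in $i$. Hence $G^{j-1}$ is univalent on $\mathbb D(\Delta_j,2|\Lambda|^{-1/5})$. Let $\Theta=|(G^{j-1})'(\Delta_j)|$. For $\sigma\le|\Lambda|^{-1/5}$, Koebe's theorem and (3.5) with $v=a$ give
$$\nu_j(\mathbb D(\Delta_j,\sigma))=O\big(\Theta^{-t_j}(\sigma\Theta/|\Lambda|)^{t_j}\big).$$
This completes the proof of (3.7).

By (3.2) and (3.7), the annulus $\varrho<|\zeta|\le2\varrho$ has $\nu_j$-measure $O(\varrho^{t_j})$ for small $\varrho$. Thus
$$\nu_j\{0<|\zeta|\le\varrho\}=O(\varrho).\tag{3.8}$$

**Step 4: the product formula.** By Lemma 3.1, $m_j\to m_{c_0,t}$. Let $\nu$ be a vague limit of $\nu_j$ along a subsequence. By (3.6) and (3.8),
$$\nu(\mathbb C)=m_{c_0,t}(\{0\})=1/Z_t(c_0),\qquad\nu(\{0\})=\lim m_j(\{0\}).$$
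The iterated form of (3.1) passes to the limit, so the finite measure $\nu$ satisfies the conformality relation for $f_D$, with exponent $t$, on the whole plane.

We have $\nu(J_D)=0$ by fact 4. A point outside $J_D\cup T_D$ has a neighbourhood on which $|(f_D^i)'|$ grows doubly exponentially, while $f_D^i$ has degree $2^i$. That neighbourhood is therefore $\nu$-null. So $\nu$ is carried by $T_D$, and $\nu(\mathbb C)=\nu(\{0\})Z_t(D)$. It follows that $Z_t(D)<\infty$ and
$$m_j(\{0\})\to\frac1{Z_t(c_0)Z_t(D)}>0.\tag{3.9}$$

The $\delta(c_j)$-conformal measures have no atoms. By (3.9), $\delta(c_j)$ cannot accumulate at any $t>\delta_0$, which proves 2). Applying (3.9) to $m_{c_j,t_j}$, for arbitrary $t_j\to t$, proves 3). ∎

## 4. Applications to the quadratic family

We now repeat the perturbation, treating a whole interval of exponents at once.

**Proposition 4.1.** *For each $T$ there is $C(T)$ with the following property. Let $c_0$ be Misiurewicz, $\delta(c_0)<t_-<t_+\le T$, $s\ge1$ and $\eta>0$. Arbitrarily near $c_0$ there is a Misiurewicz parameter $c_*$, with $\delta(c_*)<t_-$, such that for all $c\in M$ near $c_*$ and all $t\in[t_-,t_+]$:*

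1. *every $t$-conformal measure of $f_c$ has a $(C(T),s,\eta)$-relay;*
2. *any two $t$-conformal measures of $f_c$ are within distance $\eta$.*

*Proof.*

**The tree.** The series $Z_t(c_0)$ converges uniformly on $[t_-,t_+]$. Take $F=\{x\in T_{c_0}:n(x)\le n_0\}$ with $n_0$ large, and then a fine subdivision $t_-=t_0<t_1<\dots<t_K=t_+$. Give $F$ the weights $\omega_k=\omega_{c_0,t_k}$, with associated vectors $p_k,q_k$. We can arrange that for $t\in[t_{k-1},t_k]$:

- $2/3\le\omega_{c_0,t}/\omega_k\le3/2$ on $F$;
- $\omega_k(F)\ge Z_t(c_0)/2$;
- $p_k$, as a measure on $\mathbb C$, is within $\eta/4$ of $m_{c_0,t}$.

**The routes.** Let $\ell$ be the cardinality of $F$. Take $D>0$ large and put $\varepsilon(t)=(2\sqrt D)^{-t}$. We may assume $\ell\varepsilon(t_-)\le1$ and $\varepsilon(t_k)\le\varepsilon(t_{k-1})/2$ for all $k$. All points of $J_D\cup T_D$ other than $0$ satisfy $|y|^2\ge D/2$. So for large $D$ we have $\delta(D)<1$ and
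$$Z_t(D)\le\sum_{n\ge0}\big(2^{1+t/2}\varepsilon(t)\big)^n\le e^{C_0\varepsilon(t)},\qquad C_0=2^{2+T/2}.$$

For each $k\ge1$ make a list in which each $x\in F$ appears $\lceil\ell q_k(x)\rceil$ times. Its length is at most $2\ell$. Put $R(t)=\lceil2s/(\ell\varepsilon(t))\rceil$. Form a finite sequence $x_1,x_2,\dots$ from $R(t_1)$ copies of the first list, then $R(t_2)$ copies of the second, and so on.

For $t\in[t_{k-1},t_k]$, let $i(t)$ be the position at which the $R(t)$-th copy of the $k$-th list ends. Any $R(t)$ lists have total length at most $6s/\varepsilon(t)$. Summing a geometric series, we obtain
$$i(t)\le\frac{18s}{\varepsilon(t)},\qquad\#\{i\le i(t):x_i=x\}\ge\frac{2s\,q_k(x)}{\varepsilon(t)}.\tag{4.1}$$
Choose distinct points $w_i\in T_{c_0}$, all of the same depth $n_1\ge n_0$, with $w_i\succeq x_i$.

Take a small disc $U$ about $0$ and a small neighbourhood $V_0$ of $c_0$. For $c\in V_0$ and $n(x)\le n_1$, let $g_x$ be the inverse branch of $f_c^{n(x)}$ on $U$ with $g_x(0)=x(c)$. We may assume that the sets $g_x(U)$ are disjoint and that $g_x(U)\subset\mathbb D(x,\eta/2)$. For $t\in[t_{k-1},t_k]$ we may assume that $|g_x'|^t/\omega_k(x)\in[1/2,2]$ for $x\in F$. By Lemma 3.1 we may also assume that, for $c\in V_0\cap M$, all $t$-conformal measures of $f_c$ are at distance less than $\eta/2$ from $p_k$. This gives 2), r1 and r5.

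**The perturbations.** We construct Misiurewicz parameters $c_i$ with $\delta(c_i)<t_-$, and neighbourhoods $V_i\subset V_{i-1}$ of them. Apply Proposition 3.2 to $c_{i-1}$, $w_i(c_{i-1})$ and $D$. This gives $c_i\in V_{i-1}$ and a point $y_i\in T_{c_i}\cap U$, different from $0$, whose orbit passes through $w_i(c_i)$. For all $t\in[t_-,t_+]$ we can require
$$\omega_{c_i,t}(y_i)>\varepsilon(t)/2,\qquad Z_t(c_i)\le e^{2C_0\varepsilon(t)}Z_t(c_{i-1}).$$
Then choose a disc $B_i$ about $0$, smaller than the previous ones, and the neighbourhood $V_i$, so that for $c\in V_i\cap M$ and $t\in[t_-,t_+]$:

- the branches $h_1,\dots,h_i$ sending $0$ to $y_1(c),\dots,y_i(c)$ are defined on $B_i$, end with $g_{w_1},\dots,g_{w_i}$ respectively, and have Jacobians larger than $\varepsilon(t)/2$;
- their images and $B_i$ are pairwise disjoint subsets of $U$;
- every $t$-conformal measure gives $B_i$ mass larger than $1/(2Z_t(c_i))$.

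The last condition can be met by Lemma 3.1. Let $c_*$ be the last parameter constructed.

Let $c\in M$ lie in the last neighbourhood, let $t\in[t_{k-1},t_k]$, and let $m$ be $t$-conformal. Use the tree $(F,\omega_k)$, the index set $I=\{1,\dots,i(t)\}$, and the sets $U\cap K_c$ and $B=B_{i(t)}\cap K_c$. Divide $s\,q_k(x)$ equally among the indices with $x_i=x$. By (4.1) this gives a load with $\varepsilon_i\le\varepsilon(t)/2$, so r2 holds. Condition r3 holds because the $w_i$ are distinct and have equal depth. Finally,
$$m(B)\,\omega_k(F)\ge\frac{Z_t(c_0)}{4Z_t(c_{i(t)})}\ge\frac14e^{-36C_0s}.$$
So r4 holds with $C(T)=36C_0+2$. ∎

**Lemma 4.2.** *Suppose $f_c$ has a unique $t$-conformal measure $m$, and $m$ satisfies the hypothesis of Theorem 2.2. Then $m$ is non-atomic, conservative, ergodic and of type III.*

*Proof.* Conformality gives $m(\{c\})=0$. So an atom has two preimages, both of them atoms. One of them, $y$, is not periodic. Its iterated preimages are distinct, so $m(\{y\})\,\Xi(y)\le1$. This contradicts Corollary 2.3. Hence there are no atoms, and the rest of that corollary applies.

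The normalized restriction of $m$ to a completely invariant set of positive measure is again $t$-conformal. Uniqueness therefore gives ergodicity. ∎

*Proof of Theorem A.* By facts 1 and 2 and Lemma 3.1, every $c\in\partial M$ has a $t$-conformal measure for every $t\ge2$. Fix integers $s,k\ge2$ and $T\ge3$. The conclusions of Proposition 4.1, with $[t_-,t_+]=[2,T]$ and $\eta=1/k$, hold on an open dense subset of $\partial M$. So does the inequality $\operatorname{area}K_c<1/k$, because this area is upper semicontinuous and vanishes at Misiurewicz parameters.

Intersect all these sets with the residual set of fact 3. For $c$ in the intersection, $K_c=J_c$ has zero area and no exponent $t<2$ occurs. For each $t\ge2$ the conformal measure is unique, and Lemma 4.2 applies.

At a radial point $z$, Koebe's theorem gives $\liminf_{\varrho\to0}m(\mathbb D(z,\varrho))/\varrho^2<\infty$. Since $m$ is singular with respect to area, this ratio tends to infinity $m$-almost everywhere. So the radial points have measure zero. ∎

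*Proof of Theorem B.* Let
$$\mathcal P=\{(c,t):c\text{ is Misiurewicz},\ \delta(c)<t\le2\}.$$
Let $\mathcal W$ be either the closure of $\mathcal P$, or the closure of its slice at a fixed $t\in(1,2)$. The slice is non-empty because $\delta(-2)=1$. By Lemma 3.1, a $t$-conformal measure of $f_c$ exists for every $(c,t)\in\mathcal W$. For integers $s,k\ge2$, each of the following holds on an open dense subset of $\mathcal W$.

- **(a)** All $t$-conformal measures have $(C(3),s,1/k)$-relays and lie within $1/k$ of each other. This is Proposition 4.1, applied with $t_-<t<t_+$.
- **(b)** The set $K_c$ is covered by finitely many open discs whose radii satisfy $\sum\varrho_i^t<1/k$. This condition is open and holds on $\mathcal P$.
- **(c)** The hyperbolic dimension exceeds $t-1/k$. This is open by fact 3. For density, let $(c_0,t)\in\mathcal P$. By fact 4 choose $D$ with $\max(\delta(c_0),t-1/k)<\delta(D)<t$. Proposition 3.2 gives Misiurewicz parameters $c_j\to c_0$ with $\delta(c_j)\to\delta(D)$.

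At a generic point of $\mathcal W$, (b) and (c) give $K_c=J_c$ and $\dim_HJ_c=t$. By (a), Lemma 4.2 applies. Using the slice, we obtain the first assertion.

For the second, let $\mathcal W$ be the closure of $\mathcal P$. The argument for (c) shows that the pairs $(c,\delta(c))$, with $c$ Misiurewicz, are dense in $\mathcal W$.

By compactness of $M$ there is $\varrho>0$ with the following property. Every $f_c$, $c\in M$, has a repelling periodic point $z_0$ of period at least two such that the inverse branch fixing $z_0$ contracts $\mathbb D(z_0,3\varrho)$ into itself.

Let $c$ be Misiurewicz. The cycle of $z_0$ has at least two non-periodic immediate preimages. None of them is critical, and at most one is postcritical. So $\mathbb D(z_0,3\varrho)$ has a univalent pull-back disjoint from the postcritical set, and all further pull-backs of it are univalent. By fact 2, almost every orbit for the $\delta(c)$-conformal measure visits the corresponding pull-back of $\mathbb D(z_0,\varrho)$ infinitely often.

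Let $O_k(c)$ be the set of points $z$ for which some $f_c^n$, with $n\ge k$, maps a neighbourhood of $z$ univalently onto a disc of radius larger than $\varrho$ centred at $f_c^n(z)$. The relation $z\in O_k(c)$ is open in $(c,z)$. By Lemma 3.1, the following condition is therefore open.

- **(d)** Every $t$-conformal measure satisfies $m(O_k(c))>1-2^{-k}$.

We have just seen that (d) holds at the dense set of pairs $(c,\delta(c))$. So at a generic point of $\mathcal W$ it holds for all $k$, and then almost every point is radial by the Borel–Cantelli lemma. Generic points with $t<2$ accumulate at every pair $(c,\delta(c))$ with $c$ Misiurewicz. Their parameters are thus dense in $\partial M$. ∎

## 5. Applications to smooth interval maps

For Lebesgue measure, the role of the atom at the critical point is played by an interval on which the map is constant. We shrink this interval step by step.

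Fix a real parameter $c\in(-2,-1.9)$ whose critical orbit lands on the negative fixed point $\alpha$, and fix a small $r>0$. Let $\mathcal S$ be the class of even $C^\infty$ maps $f:\mathbb R\to\mathbb R$ with the following properties.

- **s1.** $f(x)=x^2+c$ for $|x|\ge r$.
- **s2.** The map is constant on a *plateau* $N=[-e,e]$ with $0<e<r$, and its value $v$ there satisfies $|v-c|<r$. On $(e,\infty)$ we have $f'>0$ and $Sf<0$, where $Sf$ is the Schwarzian derivative.
- **s3.** Just to the right of $e$, the function $u=(f')^{-1/2}$ is the sum of an affine function and $A\exp(b/(x-e))$, for some $A,b>0$.
- **s4.** The orbit $P$ of $v$ lands on $\alpha$ and does not meet $N$.

Since $Sf=-2u''/u$, the condition $Sf<0$ means $u''>0$.

The class is not empty. For small $e$, continue $u=(2x)^{-1/2}$ from $[r,\infty)$ to $(e,\infty)$, keeping $u''>0$ and meeting s3 with $b=1$. A continuation that stays near the tangent line at $r$ until close to $e$ has $\int_e^ru^{-2}>r^2$. A steep one has $\int_e^ru^{-2}<r^2$. A convex combination of the two gives equality, and hence a map in $\mathcal S$ with $v=c$.

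Let $f\in\mathcal S$. As $r$ is small, the interval $X=[v,f(v)]$ is invariant and contains $N$ and $\pm\alpha$ in its interior. The decreasing inverse branch $g_-$ of $f$ maps this interior into itself. Its iterates converge uniformly to $\alpha$, because $g_-^2$ takes values in $(-\sqrt2,0)$, where $g_-$ is a contraction.

Fix a $C^\infty$ function $W$ on $(0,\infty)$ with $W(y)=\exp(1/y)$ near $0$, with $W''>0$ on $(0,1)$, and with $W=0$ on $[1,\infty)$. Then
$$\theta(y)=\int_0^y\frac{dx}{(1-x+W(x))^2}$$
is a diffeomorphism from $(0,1)$ onto $(0,\infty)$.

**Lemma 5.1.** *Let $f\in\mathcal S$, let $0<\ell<e$, and let $V$ be a neighbourhood of $N$. For small $d>0$ and small $\tau\in\mathbb R$ there are even maps $f_{d,\tau}$ satisfying s1–s3 such that:*

1. *$f_{d,\tau}=f$ outside $V$, and $f_{d,\tau}\to f$ in $C^\infty$ as $(d,\tau)\to0$;*
2. *the plateau is $[-e_d,e_d]$, where $e_d=e-\ell+d+d^2$, and the value on it is $v+\tau$;*
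3. *there are numbers $\sigma_d>0$, continuous in $d$ and tending to $0$ with $d$, such that*
$$\sigma_d^{-1}\big(f_{d,\tau}(e-\ell+\ell y)-v-\tau\big)\to\theta(y)$$
*in $C^1$ on compact subsets of $(0,1)$.*

*Proof.* Let $\beta:\mathbb R\to[0,1]$ be smooth, zero exactly on $(-\infty,0]$, and equal to $1$ on $[1,\infty)$. Define $u_d$ by
$$u_d=u\ \text{ for }x\ge e+d+d^2,\qquad u_d''=\beta\big((x-e-d)/d^2\big)\,u'',$$
with $u_d''=0$ for $x\le e+d$. Put $E_d=\exp(b/d)$. By s3, on $[e+d,e+d+d^2]$ we have
$$u_d\asymp E_d,\qquad-u_d'\asymp d^{-2}E_d,\qquad u_d^{(k)}=O(d^{-2k}E_d).$$
So for $x\le e+d$ we have $u_d(x)=A_d(x_d-x)$, where $A_d\asymp d^{-2}E_d$ and $x_d\to e$. On $(e_d,\infty)$ put
$$\tilde u(x)=u_d(x)+A_d\,\ell\,W\big((x-e_d)/\ell\big).$$
Then $\tilde u''>0$, and $\tilde u$ has the form required in s3. Let $\tilde f$ be the even map that equals $f$ for $x\ge e+d+d^2$, has derivative $\tilde u^{-2}$ on $(e_d,\infty)$, and is constant on $[-e_d,e_d]$.

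On $[e_d+\ell/2,e_d+\ell]$ we have $\tilde u\ge\mathrm{const}\cdot E_d$ and $\tilde u^{(k)}=O(d^{-2k}E_d)$ for $k\ge1$. So the $k$-th derivative of $\tilde u^{-2}$ is $O(d^{-2k}E_d^{-2})$ there. On $(e_d,e_d+\ell/2]$, the function $\tilde u^{-2}$ is $A_d^{-2}$ times a function that is flat at $e_d$ and bounded in every $C^k$ norm, uniformly in $d$. Since $f$ is flat at $e$, it follows that $\tilde f\to f$ in $C^\infty$.

Let $\chi$ be an even bump function, supported in $V\cap(-r,r)$ and equal to $1$ near $N$. Put $f_{d,\tau}=\tilde f+(v+\tau-\tilde f(0))\chi$. The inequalities $f'\ne0$ and $Sf<0$ persist on the support of $\chi'$. Integrating $\tilde u^{-2}$ gives 3), with $\sigma_d=1/(\ell A_d^2)$. ∎

For $f\in\mathcal S$, let $T$ be the tree of iterated preimages of $0$ in $X$. Let $N^0\supset N$ be a closed interval disjoint from $P$. Each $x\in T$ has a diffeomorphic inverse branch $g_x$ on $N^0$ with $g_x(0)=x$. Its image misses $P$, so it lies in the interior of $X$. If $x\ne0$, the image also misses $N$.

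**Lemma 5.2.** *The intervals $g_x(N)$, $x\in T$, are pairwise disjoint and cover almost all of $X$.*

*Proof.* By s4, an orbit meets $N$ at most once. This gives disjointness. Choose intervals $N\subset N^1\subset N^0$, each in the interior of the next. The Koebe principle gives $\sum_x|g_x(N^1)|\le\mathrm{const}\cdot\sum_x|g_x(N)|<\infty$. So almost every orbit visits $N^1$ only finitely often.

All critical points land on the repelling point $\alpha$, so Singer's argument shows that all periodic orbits are repelling. By Mañé's theorem, the set of points whose orbits avoid the interior of $N^1$ is hyperbolic, and hence has measure zero (see [MS, Chapters II and III]). Outside $N$, preimages of null sets are null. So almost every orbit meets $N$. ∎

Put $\kappa=1/(12\max\theta')$, where the maximum is taken over $\theta^{-1}([1/13,4])$.

**Proposition 5.3.** *Let $f\in\mathcal S$, $s\ge1$ and $0<\eta\le1/2$. There is a map in $\mathcal S$, arbitrarily $C^\infty$-close to $f$ and equal to $f$ outside an arbitrarily small neighbourhood of its plateau, with the following property. It has a tree $F$, a load of size $s$, compact intervals $B\subset U$ and branches satisfying r1–r3, with $t=1$ and $C=2$. Moreover $U$ contains the new plateau, each $g_x$ has distortion at most $2$ on $U$, and*
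$$\sum_{x\in F}|g_x(U)|>(1-\eta)|X|,\qquad|B|=\tfrac12\exp(-2s/\kappa)\,|U|.\tag{5.1}$$

*Proof.* Let $N^0$ be the plateau of $f$. Apply Lemma 5.1 with $\tau=0$, with $V$ disjoint from $P$, and with $\ell$ close to $|N^0|/2$. We get a map in $\mathcal S$ with the same $P$ and a plateau $U=[-e_0,e_0]$ as small as we like. By the Koebe principle on $N^0$, we may assume that all branches $g_x$, $x\in T$, have distortion at most $2$ on $2U=[-2e_0,2e_0]$ and satisfy $|g_x(U)|\le\eta$.

By Lemma 5.2, a finite subtree $F\subset T$ satisfies the first part of (5.1). Give it the weights $\omega(x)=|g_x'(0)|$. Choose a load of size $s$, indexed by $i=1,2,\dots$, with all $\varepsilon_i\le\kappa/2$. Let $B$ be the symmetric interval determined by (5.1).

Let $Y$ be the closure of the union of the intervals $g_-^ng_x(2U)$, for $x\in F$ and $n\ge0$, omitting $2U$ itself. These intervals shrink to $\alpha$ as $n\to\infty$, so $Y$ is disjoint from $U$. No later perturbation will change the map near $Y$.

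Suppose that $h_1,\dots,h_{i-1}$ have been constructed, and that the current map in $\mathcal S$ has plateau $[-e,e]$, with value $v$ and
$$e_0\ge e\ge e_0\exp\big(-2(\varepsilon_1+\dots+\varepsilon_{i-1})/\kappa\big).$$
Then $B\subset[-e/2,e/2]$. Let $f^l(v)=\alpha$, and let $\phi$ be the local inverse of $f^l$ with $\phi(\alpha)=v$. For large even $n$,
$$\Gamma_n=\phi\circ g_-^n\circ g_{x_i}$$
is a branch on $2U$ with distortion at most $3$. Its image shrinks to $v$, and its orientation does not depend on $n$.

The points $g_-^k(-\alpha)$ approach $\alpha$ from both sides. Pulling one of them back by $\phi$ and once more by $f$ gives a point $a$ with $e<|a|<2e$ whose orbit lands on $\alpha$ without meeting the plateau. Since $f$ is even, we can choose the sign of $a$ so that $\Gamma_n(a)<\Gamma_n(0)$.

Take a closed neighbourhood $V$ of the plateau that misses $Y$, the orbits of $v$ and $a$, and the intervals $f^kh_{i'}(B)$ for $i'<i$ and $0\le k<n(h_{i'})$. Apply Lemma 5.1, choosing $\ell$, $\tau$ and $d$ so that
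$$\ell=\varepsilon_ie/\kappa,\qquad v+\tau=\Gamma_n(a),\qquad\sigma_d=|\Gamma_n([-e,e])|.$$
This is possible for large $n$, and $(d,\tau)\to0$ as $n\to\infty$. The branch $\Gamma_n$ and all earlier branches are unchanged. The new critical value is mapped to $a$ and then to $\alpha$ without meeting $V$, so the new map lies in $\mathcal S$. Its plateau has half-length at least $e(1-\varepsilon_i/\kappa)\ge e\exp(-2\varepsilon_i/\kappa)$, as the induction requires.

On $2U$ we have $\sigma_d/(6e)\le|\Gamma_n'|\le3\sigma_d/(2e)$. For $z\in B$ we have $e/2\le|z-a|\le5e/2$, and therefore
$$\frac1{12}\le\frac{\Gamma_n(z)-\Gamma_n(a)}{\sigma_d}\le\frac{15}4.$$
Let $h_i(z)$ be the positive preimage of $\Gamma_n(z)$ under the new map. By part 3) of Lemma 5.1, for large $n$ the interval $h_i(B)$ lies in $(e_d,e)$, and the new map has derivative at most $2(\sigma_d/\ell)\max\theta'$ on it. Thus
$$|h_i'|\ge\kappa\ell/e=\varepsilon_i.$$
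The intervals $(e_d,e)$ belonging to different steps are disjoint from each other and from $B$. This gives r2.

The branch $h_i$ ends with $g_{x_i}$, and we may assume $n(h_i)>n(h_{i'})$ for $i'<i$. Each intermediate image of $h_i(B)$ lies in $Y$ or arbitrarily near the orbit of $v$. Each $h_{i'}(B)$ misses $Y$, because it lies in $U$. It also misses the orbit of $v$, because it is eventually mapped into the plateau. So the preimages $h_i(z)$ and $h_{i'}(z)$ are independent, and r3 holds. ∎

*Proof of Theorem C.* Enumerate the pairs of integers $s,k\ge2$, and apply Proposition 5.3 to them in turn, with $\eta=1/k$. The branches of each stage involve the map only on finitely many compact intervals disjoint from the current plateau. We leave the map unchanged on these intervals at all later stages.

Take the perturbations so small that the maps converge in $C^\infty$ to a map $f$, with supports shrinking to $\{0\}$. We can also require that, for each stage, the intervals $g_x(U)$ lie in the final invariant interval $X=[f(0),f^2(0)]$ and satisfy (5.1) for it. Near any $x\ne0$ the sequence of maps is eventually constant. So $f:X\to X$ is a $C^\infty$ unimodal map, with $f'\ne0$ and $Sf<0$ outside $0$.

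Let $m$ be normalized Lebesgue measure on $X$, and consider one stage. The distortion bound and (5.1) give $1/4\le\omega(F)m(U)\le2$. Hence
$$m(B)\,\omega(F)\ge\tfrac18\exp(-2s/\kappa),$$
and every compact $Y\subset X$ satisfies
$$m(Y)\le\eta+4\,p\{x:g_x(U)\cap Y\ne\emptyset\}.$$
So each stage provides a $(4+2/\kappa,s,1/k)$-relay. By Corollary 2.3, $m$ is conservative and of type III.

Finally, let $E\subset X$ be completely invariant. At each stage, one of the sets $E$ and $X\setminus E$ has density at least $1/2$ in $U$, and hence at least $1/4$ in every $g_x(U)$. These intervals have length at most $\eta$ and cover all but a proportion $\eta$ of $X$. Letting $\eta\to0$, the Lebesgue density theorem shows that one of the two sets has full measure. So $m$ is ergodic. ∎
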